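\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\fim}{\textit{fim}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\KM}{KM}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The generically stable part of a Keisler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much of an invariant Keisler measure is self-averaging, in an arbitrary theory.
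\begin{enumerate}
\item Every $M$-invariant measure $\mu$ has a largest \fim\ part, which is its restriction to a Borel set $B\subseteq S_x(M)$. Every Keisler-Morley measure converges to $\mu$ on $B$, and some Keisler-Morley measure has all of its marginals singular to $\mu$ off $B$. Borel-definability is not assumed.
\item For Borel-definable $\mu$, the number $1-\mu(B)$ is the exact error in self-averaging and the optimal gap in the order property. In a discrete theory it is also the optimal density of a ladder in a random Morley sequence.
\item The integral of a definable family of \fim\ measures against a \fim\ measure is \fim. In particular, generic stability of types is transitive.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

A generically stable type is the limit of each of its Morley sequences \cite{PiTa}. The corresponding theory for Keisler measures was developed under NIP by Hrushovski, Pillay, and Simon \cite{HPS}. For arbitrary theories, Conant, Gannon, and Hanson \cite{CGH2} compared three conditions on a global measure $\mu$ definable over a model $M$.
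\begin{enumerate}[$(1)$]
\item $\mu$ is a \emph{frequency interpretation measure} (\fim), that is, it satisfies a uniform law of large numbers with respect to its Morley powers.
\item Ben Yaacov's type $r_\mu$ in the randomization is generically stable.
\item $\mu$ is \emph{self-averaging}: the marginals of every \emph{Keisler-Morley measure} (global extension of $\mu^{(\omega)}|_M$) converge to $\mu$.
\end{enumerate}
They proved $(1)\Rightarrow(2)\Rightarrow(3)$, and that $(3)$ implies finite approximability. See also Khanaki \cite{Kh}. In the sequel \cite{CGH3}, they showed that the three conditions are equivalent, assuming only Borel-definability in $(3)$, and that \fim\ measures are closed under Morley products.

By this equivalence, a Borel-definable measure that is not \fim\ fails to be self-averaging by some unspecified amount. We address the following finer question.
\begin{quotation}
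Which part of an arbitrary invariant measure is determined by its Morley sequences, and what happens to the rest?
\end{quotation}
The answer is our main result, Theorem \ref{thm:main}. If $\mu$ is any $M$-invariant measure, then there is a Borel set $B\subseteq S_x(M)$ with the following properties.
\begin{enumerate}[$(a)$]
\item The restriction of $\mu$ to $B$ is the largest \fim\ measure below $\mu$.
\item On $B$, the marginals of every Keisler-Morley measure converge to $\mu$.
\item Off $B$, the marginals of some Keisler-Morley measure are \emph{singular} to $\mu$.
\end{enumerate}
So self-averaging holds on $B$ and fails completely on its complement. The equivalence of $(1)$ and $(3)$ follows, since each says that $\mu(B)=1$. Borel-definability is needed in \cite{CGH2,CGH3} even to make sense of $\mu^{(\omega)}$. We remove this hypothesis using a notion of Morley power that exists for every invariant measure and includes the usual one (Definition \ref{def:power}).

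In Section \ref{sec:order} we show that, for Borel-definable $\mu$, several measurements of instability are all equal to $\delta(\mu)=1-\mu(B)$. One is the optimal gap in the order property along a Keisler-Morley measure. This yields a sharp form of the converse of \cite[Proposition 2.6]{CGH2}, which was asked for in that paper. (A qualitative characterization of generic stability by an order condition is also given in \cite{CGH3}.) Another involves only the classical order property. In a discrete theory, $\delta(\mu)$ is the supremum, over formulas $\varphi$, of the asymptotic density of the longest $\varphi$-ladder in a random Morley sequence. Thus $\mu$ is \fim\ if and only if, for each $\varphi$, the longest $\varphi$-ladder in a sample of size $n$ has expected length $o(n)$.

The main theorem is deduced from a statement in which no invariant measure is given at all. In Theorem \ref{thm:ergodic} we start with any ergodic indiscernible measure over $M$, and consider the marginals of its global indiscernible extensions. Their common part is always \fim, and its mass determines their diameter in total variation. Ergodicity cannot be omitted (Remark \ref{rem:example}). The other ingredient is in Section \ref{sec:families}, where we extend the product theorem \cite[Theorem 1.3]{CGH3} by allowing the second factor to depend on the first (Theorem \ref{thm:family}).

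We borrow several ideas. The use of extreme points to pass from random parameters to constant ones, and the coding of a sign in Proposition \ref{prop:var}, follow \cite{CGH3}, which builds on Hewitt and Savage \cite{HeSa}. The main new step is Lemma \ref{lem:hellinger}, where we enlarge the base until a Hellinger affinity (see \cite{Kak}) stops decreasing. This resembles Keisler's construction of smooth extensions \cite{Keis}, but needs no assumption on the theory. The classical model for a dichotomy of this kind is Talagrand's theorem on Glivenko--Cantelli classes \cite{Tal}.

\section{Preliminaries}

Let $T$ be a complete theory, discrete or continuous, whose models have more than one element. Let $\cU$ be a monster model. The letters $M,N$ denote small models and $A$ denotes a parameter set. Tuples of variables may be infinite, and $\xbar=(x_i)_{i<\omega}$ is a sequence of copies of $x$.

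\subsection{Measures and predicates}

A \emph{predicate} over $A$ is a continuous real function on a type space over $A$. Predicates are uniform limits of linear combinations of formulas, and are closed under $\sup_y$ and $\inf_y$. We write $\Av_n f$ for $\frac1n\sum_{i<n}f(x_i,y)$.

A \emph{measure} over $A$ is a finite positive regular Borel measure $\sigma$ on a type space over $A$. We write $\|\sigma\|$ for its mass, $\sigma(f)$ for $\int f\,d\sigma$, and $\sigma|_u$ for its marginal in the variables $u$, also called the \emph{law} of $u$. The compact convex set of Keisler measures (those of mass $1$) is $\kM_x(A)$. Borel sets and functions are pulled back along restriction maps without comment, and $\sigma_B$ denotes $\one_B\sigma$. For $\nu,\nu'\in\kM_x(\cU)$, set
\[
d(\nu,\nu')=\sup_{0\le f\le 1}|\nu(f)-\nu'(f)|=1-\|\nu\wedge\nu'\|.
\]
By regularity, it is enough to let $f$ range over formulas with parameters.

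Measures lift along continuous surjections of compact Hausdorff spaces, so they extend to more parameters or variables. We identify a measure in $\kM_{xy}(A)$ whose $y$-marginal is $\tp(b/A)$ with a measure in $\kM_x(Ab)$. A measure in $\kM_{\xbar y}(A)$ is \emph{indiscernible over $y$} if it is unchanged when $\xbar$ is replaced by a subsequence. These measures form a compact convex set $I_y(A)$, written $I(A)$ if $y$ is empty.

\begin{lemma}\label{lem:basic}$~$
\begin{enumerate}[$(a)$]
\item \textnormal{(Gluing)} If $\pi_1\in\kM_{uv}(A)$ and $\pi_2\in\kM_{uw}(A)$ agree on $u$, then they have a common extension in $\kM_{uvw}(A)$.
\item If $\pi\in\kM_{\xbar y}(A)$, then the closure of the set of measures obtained from $\pi$ by passing to subsequences of $\xbar$ meets $I_y(A)$.
\item Let $\mu\in\kM_x(\cU)$ be $M$-invariant. Any $\pi\in\kM_y(M)$ has an extension $\pi'\in\kM_{xy}(M)$ such that $\pi'(f)\ge0$ whenever $\mu(f(x,b))\geq 0$ for all $b$ realizing types in the support of $\pi$.
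\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. If $f(u,v)+g(u,w)\ge0$, then $\inf_vf+\inf_wg\ge0$, and so $\pi_1(f)+\pi_2(g)\ge0$. Thus $f+g\mapsto\pi_1(f)+\pi_2(g)$ is a well-defined positive functional on a subspace containing the constants. Extend it by Hahn--Banach.

Part $(b)$ is Ramsey's theorem and compactness. For $(c)$, approximate $\pi$ by convex combinations of types $\tp(b/M)$ in its support, form the same combinations of the measures $\mu|_{Mb}$, and take a cluster point.
\end{proof}

By compactness, gluing can be repeated infinitely often.

If $\sigma$ is a global $M$-invariant measure and $f(x,y)$ is a predicate over $A\supseteq M$, let $F^f_\sigma$ be the function $\tp(b/A)\mapsto\sigma(f(x,b))$. Then $\sigma$ is \emph{definable} (resp., \emph{Borel-definable}) over $M$ if these functions are continuous (resp., Borel). In either case, the \emph{Morley product} with a measure $\pi$ over $A$ is given by $(\sigma\otimes\pi)(f)=\pi(F^f_\sigma)$. We order Morley powers so that later variables are generic over earlier ones: $\sigma^{(n+1)}=\sigma(x_n)\otimes\sigma^{(n)}(x_{<n})$.

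Suppose $\mu\in\kM_x(\cU)$ is Borel-definable over $M$. By induction, the marginal of $\mu\otimes(\cdots\otimes(\mu\otimes\pi))$ on a subtuple is the corresponding shorter product. So $\mu^{(J)}$ makes sense for any linear order $J$, and $\mu^{(\omega)}$ is indiscernible. As in \cite{CGH2}, $\KM(\mu/M)$ is the set of global extensions of $\mu^{(\omega)}|_M$. Associativity can fail for Borel-definable measures \cite{CGH1}, and we use it only for definable ones.

\begin{lemma}\label{lem:indep}
If $\mu\in\kM_x(\cU)$ is Borel-definable over $M\subseteq A$, then the types over $A$ of disjoint subtuples of $\xbar$ are independent under $\mu^{(\omega)}|_A$.
\end{lemma}
\begin{proof}
We show by induction on $n$ that bounded Borel functions of disjoint subtuples of $x_{<n}$ are uncorrelated. By regularity, it suffices to consider two predicates. Integrating out the last variable leaves one of them unchanged and turns the other into a Borel function of its remaining variables. Now apply the induction hypothesis.
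\end{proof}

\subsection{Frequency interpretation measures}

Given a definable $\mu\in\kM_x(\cU)$ and a predicate $f(x,y)$, set
\[
e_n(\mu,f)=\mu^{(n)}\big({\textstyle\sup_y}|\Av_nf-F^f_\mu(y)|\big).
\]
The sequence $ne_n(\mu,f)$ is subadditive, so $e(\mu,f)=\lim_ne_n(\mu,f)$ exists. The following may be taken as the definition of \fim\ (see \cite[Fact 3.4$(a)$, Lemma 3.6]{CGH2}).

\begin{fact}\label{fact:fim}
A measure $\mu\in\kM_x(\cU)$ is \fim\ over $M$ if and only if it is definable over $M$ and $e(\mu,f)=0$ for every formula (equivalently, every predicate) $f$.
\end{fact}

We also call any nonnegative multiple of such a measure \fim. Since a definable $M$-invariant measure is definable over $M$, a \fim\ measure that is $M$-invariant is \fim\ over $M$. If $\mu\in\kM_x(\cU)$ is \fim\ over $M$, then it is \emph{finitely approximated} in $M$: each $F^f_\mu$ is a uniform limit of finite averages of functions $f(a,y)$ with $a$ from $M$. It follows that $\mu$ commutes with every definable measure.

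We will often use that a real sequence converges to $r$ if all of its $n$-term averages (over distinct indices) are within $\e_n$ of $r$, where $\e_n\to0$. This gives the next lemma, which is essentially \cite[Proposition 3.23]{CGK}.

\begin{lemma}\label{lem:random}
If $\mu\in\kM_x(\cU)$ is \fim\ over $M$ and $\pi\in\kM_{\xbar y}(M)$ extends $\mu^{(\omega)}|_M$, then $\pi|_{x_iy}\to\mu\otimes\pi|_y$.
\end{lemma}
\begin{proof}
Any $n$-term average of $(\pi(f(x_i,y)))_{i<\omega}$ is within $e_n(\mu,f)$ of $\pi(F^f_\mu)$.
\end{proof}

Now let $\sigma$ be a definable measure of mass $t\in(0,1]$. Write $\sigma^{(S)}$ for its Morley power in the variables $x_S=(x_i)_{i\in S}$, and set
\[
\Delta_n(\sigma,f)=\sum_{S\subseteq n}(1-t)^{n-|S|}\,\sigma^{(S)}\Big(\sup_y\Big|\frac1n\sum_{i\in S}f(x_i,y)-F^f_\sigma(y)\Big|\Big).
\]

\begin{lemma}\label{lem:thin}$~$
\begin{enumerate}[$(a)$]
\item $\lim_n\Delta_n(\sigma,f)=t\cdot e(\sigma/t,f)$.
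\item A countable sum of measures \fim\ over $M$, of finite total mass, is \fim\ over $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Let $k$ be binomial with parameters $n$ and $t$, and put $e_0=0$. Then $\Delta_n(\sigma,f)$ differs from $\mathbb{E}[\frac kn e_k(\sigma/t,f)]$ by at most $\|f\|_\infty\mathbb{E}|\frac kn-t|$.

Part $(b)$. Suppose $\mu\in\kM_x(\cU)$ is a finite sum of nonzero definable measures $\sigma_j$. Expand $\mu^{(n)}$ by multilinearity, and in each term split $\Av_nf$ according to the summand assigned to each variable. The triangle inequality gives $e_n(\mu,f)\le\sum_j\Delta_n(\sigma_j,f)$. Now normalize the given series to have mass $1$. Its sum $\mu$ and its tails are definable over $M$, by uniform convergence. If $\rho$ is a tail, then the inequality and $(a)$ give $e(\mu,f)\le2\|f\|_\infty\|\rho\|$. So $e(\mu,f)=0$.
\end{proof}

For finite sums, part $(b)$ is proved in \cite{CGH1}.

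\section{Ergodic measures and self-averaging}\label{sec:ergodic}

In this section we study self-averaging for indiscernible measures that are not assumed to be Morley powers.

\begin{definition}
A measure $\lambda\in I(A)$ is \textbf{ergodic} if it is an extreme point of $I(A)$. For any $\lambda\in I(A)$, set
\[
K(\lambda)=\{\lambda'|_{x_0}:\lambda'\in I(\cU),\ \lambda'|_A=\lambda\}\subseteq\kM_x(\cU).
\]
\end{definition}

The set $K(\lambda)$ is invariant under $\Aut(\cU/A)$, and is nonempty by Lemma \ref{lem:basic}$(b)$.

\begin{lemma}\label{lem:erg}
Fix $\lambda\in I(A)$.
\begin{enumerate}[$(a)$]
\item If $\lambda'$ is any global extension of $\lambda$ and $f(x)$ is a predicate over $\cU$, then every cluster point of $(\lambda'(f(x_i)))_{i<\omega}$ equals $\nu(f)$ for some $\nu\in K(\lambda)$.
\item If $\lambda$ is ergodic and $A'\supseteq A$, then the set of extensions of $\lambda$ in $I(A')$ is the closed convex hull of its ergodic members. The union of a chain of ergodic measures is ergodic.
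\item If disjoint subtuples of $\xbar$ are independent under $\lambda$, then $\lambda$ is ergodic.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Pass to a subsequence converging to the cluster point $r$, and then to a cluster point of its shifts. This makes $\lambda'(f(x_i))=r$ for all $i$. Apply Lemma \ref{lem:basic}$(b)$.

Part $(b)$. The extensions form a closed face of $I(A')$, so Krein--Milman applies. A convex decomposition of the union of a chain restricts to one of each member.

Part $(c)$. Suppose $\lambda_1\in I(A)$ and $\lambda_1\le2\lambda$. The averages of a predicate $f(x_{<n})$ over consecutive disjoint blocks converge to $\lambda(f)$ in $L^2(\lambda)$, and hence in $L^2(\lambda_1)$. Each has $\lambda_1$-integral $\lambda_1(f)$. So $\lambda_1=\lambda$.
\end{proof}

In particular, if $\mu$ is Borel-definable over $M$, then $\mu^{(\omega)}|_A$ is ergodic for all $A\supseteq M$, and $\mu$ is self-averaging over $M$ if and only if $K(\mu^{(\omega)}|_M)=\{\mu\}$. The next lemma turns random parameters into constant ones.

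\begin{lemma}\label{lem:freeze}
Every nonempty closed face of $I_y(A)$ contains a measure whose $y$-marginal is a type.
\end{lemma}
\begin{proof}
The face contains an extreme point $\pi$ of $I_y(A)$. If $u(y)$ is a predicate with values in $(0,1)$, then $\pi$ is a proper convex combination of $u\pi/\pi(u)$ and $(1-u)\pi/\pi(1-u)$, which both lie in $I_y(A)$. So every such $u$ is almost surely constant.
\end{proof}

\begin{proposition}\label{prop:var}
If $\lambda\in I(M)$ is ergodic and $h(x,y)$ is a predicate over $M$, then
\[
\lim_n\lambda\big({\textstyle\sup_y}\Av_nh\big)=\max_{\nu,b}\nu(h(x,b)),\qquad
\lim_n\lambda\big({\textstyle\sup_y}|\Av_nh|\big)=\max_{\nu,b}|\nu(h(x,b))|,
\]
where $\nu$ ranges over $K(\lambda)$ and $b$ over $\cU^y$.
\end{proposition}
\begin{proof}
Set $D_n=\lambda(\sup_y\Av_nh)$ and $D=\limsup_nD_n$. Clearly $\nu(h(x,b))\le D_n$ for all $\nu$, $b$, and $n$. So for the first identity we need $\nu$ and $b$ with $\nu(h(x,b))\ge D$.

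The closed subset of $S_{\xbar y}(M)$ on which $\Av_nh=\sup_y\Av_nh$ projects onto $S_{\xbar}(M)$. So $\lambda$ has an extension $\pi_n$ with $\pi_n(\Av_nh)=D_n$. Fix $k$ and $\e>0$. As $h$ is bounded, for a suitable large $n$ there are $k$ indices $i$ with $\pi_n(h(x_i,y))\ge D-\e$. After passing to a subsequence of $\xbar$, these are the first $k$ indices. By compactness and Lemma \ref{lem:basic}$(b)$, some $\pi\in I_y(M)$ extends $\lambda$ and satisfies $\pi(h(x_0,y))\ge D$.

Since $\lambda$ is ergodic, its extensions in $I_y(M)$ form a closed face, and so do those maximizing $\pi(h(x_0,y))$. By Lemma \ref{lem:freeze}, we may assume $\pi|_y=\tp(b/M)$ for some $b$. View $\pi$ as a member of $I(Mb)$, and extend it to a member of $I(\cU)$ to obtain $\nu$.

For the second identity, apply the first to $s(z)h(x,y)$, where $s(z)$ is a predicate with minimum $-1$ and maximum $1$.
\end{proof}

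Taking $h=f-F^f_\mu$, we see that if $\mu\in\kM_x(\cU)$ is definable over $M$, then
\begin{equation}\label{eq:local}
e(\mu,f)=\max\big\{|\nu(f(x,b))-\mu(f(x,b))|:\nu\in K(\mu^{(\omega)}|_M),\ b\in\cU^y\big\}
\end{equation}
for every predicate $f$ over $M$. We now localize to a Borel set.

\begin{lemma}\label{lem:LLN}
Suppose $\lambda\in I(M)$, $B\subseteq S_x(M)$ is Borel, and $\sigma$ is a measure definable over $M$. The following are equivalent, where $f$ ranges over predicates over $M$.
\begin{enumerate}[$(i)$]
\item $\lim_n\lambda\big(\sup_y|\Av_n(\one_Bf)-F^f_\sigma(y)|\big)=0$ for all $f(x,y)$.
\item $\sigma$ is \fim, and for all $n$ and $f$,
\[
\lambda\big(\one_B(x_n)f(x_n,x_{<n})\big)=\lambda\big(F^f_\sigma(x_{<n})\big).\tag{$\ast$}
\]
\end{enumerate}
In this case, $\lambda'(\one_B(x_i)f(x_i,b))\to\sigma(f(x,b))$ for every global extension $\lambda'$ of $\lambda$ and all $f$ and $b$. In particular, $\nu_B=\sigma$ for all $\nu\in K(\lambda)$.
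\end{lemma}
\begin{proof}
By indiscernibility, the left side of $(\ast)$ is the $\lambda$-integral of the average of $\one_B(x_j)f(x_j,x_{<n})$ over $n\le j<n+k$. Letting $k\to\infty$, we see that $(i)$ implies $(\ast)$.

So we may assume $(\ast)$ and show that $(i)$ holds if and only if $\sigma$ is \fim. Put $t=\|\sigma\|=\lambda(x_0\in B)$. The case $t=0$ is trivial. By regularity, $(\ast)$ remains true when both integrands are multiplied by a bounded Borel function of $x_{<n}$. Induction on $n$ now shows that, for $S\subseteq n$, the restriction of $\lambda$ to the event $\{i<n:x_i\in B\}=S$ has $x_S$-marginal $(1-t)^{n-|S|}\sigma^{(S)}|_M$. So the integral in $(i)$ is $\Delta_n(\sigma,f)$, and Lemma \ref{lem:thin}$(a)$ applies.

The final assertion follows from $(i)$ by considering $n$-term averages.
\end{proof}

\begin{proposition}\label{prop:det}
Suppose $\lambda\in I(M)$ is ergodic, $B\subseteq S_x(M)$ is Borel, and $\nu_B=\sigma$ for all $\nu\in K(\lambda)$. Then $\sigma$ is \fim\ over $M$, and the conditions of Lemma \ref{lem:LLN} hold.
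\end{proposition}
\begin{proof}
Since $K(\lambda)$ is invariant, $\sigma$ is $M$-invariant. Fix a predicate $f(x,y)$ over $M$ with $|f|\le1$. Given $\e>0$, choose a predicate $w(x)$ over $M$ within $\e$ of $\one_B$ in $L^1(\lambda|_{x_0})$. Then for all $\nu\in K(\lambda)$ and $b\in\cU^y$,
\[
|\nu(w(x)f(x,b))-F^f_\sigma(b)|\le\e.\tag{$\dagger$}
\]
Let $P$ be the compact set of extensions of $\lambda$ in $I_y(M)$ whose $y$-marginal is a type. By $(\dagger)$, the function $\pi\mapsto F^f_\sigma(\pi|_y)$ on $P$ is a uniform limit of the continuous functions $\pi\mapsto\pi(w(x_0)f(x_0,y))$. The map $\pi\mapsto\pi|_y$ is a continuous surjection from $P$ to $S_y(M)$, hence a quotient map. So $F^f_\sigma$ is continuous, and $\sigma$ is definable over $M$.

Now apply Proposition \ref{prop:var} to $wf-F^f_\sigma$. By $(\dagger)$ and the choice of $w$, the upper limit in Lemma \ref{lem:LLN}$(i)$ is at most $2\e$.
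\end{proof}

\begin{corollary}\label{cor:density}
If $\sigma$ is \fim\ over $M$ and $g\ge0$ is a $\sigma$-integrable Borel function on $S_x(M)$, then $g\sigma$ is \fim\ over $M$.
\end{corollary}
\begin{proof}
Assume $\|\sigma\|=1$. By \eqref{eq:local}, $K(\sigma^{(\omega)}|_M)=\{\sigma\}$. So each $\sigma_B$ is \fim\ over $M$ by Proposition \ref{prop:det}. Write $g$ as a countable sum of nonnegative multiples of indicator functions, and use Lemma \ref{lem:thin}$(b)$.
\end{proof}

\section{Generic stability in families}\label{sec:families}

\begin{definition}
Fix a closed set $Y\subseteq S_x(M)$. A family of measures $\nu_a\in\kM_y(\cU)$, indexed by the realizations $a$ of types in $Y$, is \textbf{definable over $M$} if for every predicate $f(x,y,z)$ over $M$ there is a predicate $\bar f(x,z)$ over $M$ such that $\bar f(a,c)=\nu_a(f(a,y,c))$ for all such $a$ and all $c$.
\end{definition}

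\begin{theorem}\label{thm:family}
Suppose $\mu\in\kM_x(\cU)$ is \fim\ over $M$ and $\mu(Y)=1$. Let $(\nu_a)$ be a family as above, definable over $M$, in which each $\nu_a$ is \fim. Then the measure $\tau\in\kM_{xy}(\cU)$ given by $\tau(f(x,y,c))=\mu(\bar f(x,c))$ is \fim\ over $M$.
\end{theorem}

For a constant family this is \cite[Theorem 1.3]{CGH3}, which is proved there for types and then transferred through the randomization. We argue directly with measures.

\begin{proof}
For $1\le k\le\omega$, define $\tau_k$ in the same way from the family $(\nu_a^{(k)})$. It describes a point $x$ together with $k$ points sampled from $\nu_x$. Each $\tau_k$ is definable over $M$. It commutes with all definable measures, because $\mu$ and each $\nu_a$ do. For any predicate $f(x,y,z)$ over $M$, dominated convergence gives
\[
\e_k(f):=\tau_k\Big(\sup_z\Big|\frac1k\sum_{l<k}f(x,y_l,z)-\bar f(x,z)\Big|\Big)=\int e_k(\nu_a,f(a,y,z))\,d\mu(a)\to0.
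\]
As in Lemma \ref{lem:random}, it follows that if a measure $\pi$ in $x,(y_l)_{l<\omega},z$ extends $\tau_\omega|_M$, then
\[
\lim_l\pi(f(x,y_l,z))=\pi(\bar f(x,z)).\tag{$\ddagger$}
\]

Fix $f$, $c\in\cU^z$, and $\rho\in K(\tau^{(\omega)}|_M)$. Set $h=f-\bar f$ and $r=\rho(h(x,y,c))$. We will show $r\le0$. Since the same applies to $-f$, and $\rho|_x=\mu$ by \eqref{eq:local}, this gives $\rho=\tau$. The theorem then follows from \eqref{eq:local}.

Call a sequence $(k_i)_{i<n}$ of positive integers \emph{good} if the Morley product of the measures $\tau_{k_i}(x_i,(y_{i,l})_{l<k_i})$, restricted to $M$, extends to a measure $\pi$ with one more tuple $z$ such that $\pi(h(x_i,y_{i,l},z))\ge r$ for all $i<n$ and $l<k_i$. Every sequence $(1,\dots,1)$ is good, by the choice of $\rho$. Goodness is preserved by permuting, deleting, or decreasing entries.\medskip

\noindent\emph{Claim.} If $(\bar k,k,\dots,k)$ is good for any number of copies of $k$, then $(\bar k,k+1)$ is good.

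\noindent\emph{Proof.} Let $w$ be the variables corresponding to $\bar k$. Take the Morley product over $M$ with these factors, followed for each $i<\omega$ by $\tau_k(x_i,\ybar_i)$ and $\tau_\omega(x'_i,(y'_{i,l})_{l<\omega})$. For a fixed $l$, the variables $w$, $(x_i,\ybar_i)_{i<\omega}$, and $(x'_i,y'_{i,l})_{i<\omega}$ correspond to the sequence $(\bar k,k,1,k,1,\dots)$, whose finite parts are good. By compactness and gluing, we can add a tuple $z_l$ satisfying all the inequalities for these variables. Do this for every $l$. Call the resulting measure $\Pi$, and set $v=(w,(z_l)_{l<\omega})$.

Let $\pi_1(x,\ybar,v)$ be a cluster point of the laws of $(x_i,\ybar_i,v)$ as $i\to\infty$. Let $\pi_2(x,(y'_l)_l,v)$ be a cluster point of the laws of $(x'_i,(y'_{i,l})_l,v)$. By Lemma \ref{lem:random}, both have $(x,v)$-marginal $\mu\otimes\Pi|_v$. So they glue to a measure $\pi$. Under $\pi$, the law of $(x,\ybar,w)$ is $\tau_k\otimes\Pi|_w$, and the law of $(x,(y'_l)_l)$ is $\tau_\omega|_M$. Moreover, each $z_l$ satisfies the inequalities for $w$, for $(x,\ybar)$, and for $(x,y'_l)$.

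Now take a cluster point of the laws of $(w,x,\ybar,y'_l,z_l)$ as $l\to\infty$. The inequalities persist. By $(\ddagger)$, with $(\ybar,w)$ in the role of $z$, the law of $(x,\ybar,y'_l,w)$ converges to $\tau_{k+1}\otimes\Pi|_w$. So $(\bar k,k+1)$ is good.\hfill$\square_{\text{claim}}$\medskip

Suppose all constant sequences with value $k$ are good. By the claim and induction on $n$, any sequence with $n$ entries $k+1$ and any number of entries $k$ is good. So, by induction on $k$, all constant sequences are good. Goodness of the one-term sequence $(k)$ gives $r\le\e_k(f)$, and hence $r\le0$.
\end{proof}

\begin{corollary}
Suppose $\tp(a/M)$ has an $M$-invariant generically stable extension, and $\tp(b/Ma)$ has an $Ma$-invariant generically stable extension. Then $\tp(ab/M)$ has an $M$-invariant generically stable extension.
\end{corollary}
\begin{proof}
A type is generically stable if and only if it is \fim\ \cite[Fact 3.4]{CGH2}. The second extension is definable over $Ma$, so its conjugates over $M$ form a definable family on $Y=\{\tp(a/M)\}$. The resulting measure $\tau$ is a type extending $\tp(ab/M)$.
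\end{proof}

We next prove stationarity of \fim\ measures. This is familiar for types \cite{PiTa} and in NIP theories \cite{HPS}. We need it with no definability assumption on the second measure.

\begin{proposition}\label{prop:stat}
If $\sigma$ is \fim\ over $M$, $\sigma'$ is $M$-invariant, and $\sigma'|_M=\sigma|_M$, then $\sigma'=\sigma$.
\end{proposition}
\begin{proof}
Assume $\|\sigma\|=1$. Fix $b\in\cU^y$, and let $\kappa\in\kM_{xy}(M)$ correspond to $\sigma'|_{Mb}$. We construct extensions $\pi_n(x_{<n},y)$ of $\sigma^{(n)}|_M$ in which every pair $(x_i,y)$ has law $\kappa$. This suffices, since then $|\sigma'(f(x,b))-\sigma(f(x,b))|\le e_n(\sigma,f)$ for all $n$.

Let $\pi_1=\kappa$, and suppose $\pi_n$ is given. The measure $\rho=\sigma^{(n)}$ is \fim\ over $M$ by Theorem \ref{thm:family}. Start with $\rho^{(\omega)}|_M$ in variables $(u_j)_{j<\omega}$, and glue on tuples $y_j$ so that each $(u_j,y_j)$ has law $\pi_n$. Apply Lemma \ref{lem:basic}$(c)$ to $\sigma'$ to add a tuple $x$. Each $y_j$ realizes $\tp(b/M)$ throughout the support, so each $(x,y_j)$ has law $\kappa$. In particular, $x$ has law $\sigma|_M$. By Lemma \ref{lem:random}, the law of $(x,u_j)$ converges to $\sigma^{(n+1)}|_M$. Let $\pi_{n+1}$ be a cluster point of the laws of $(x,u_j,y_j)$.
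\end{proof}

\section{The generically stable part}\label{sec:part}

\subsection{Ergodic measures}

We begin with the general form of the decomposition. Its proof will follow two lemmas.

\begin{theorem}\label{thm:ergodic}
Suppose $\lambda\in I(M)$ is ergodic, and let $\sigma$ be the infimum of $K(\lambda)$ in the lattice of global measures.
\begin{enumerate}[$(a)$]
\item $\sigma$ is \fim\ over $M$.
\item For every $M$-invariant measure $m$, there is $\nu\in K(\lambda)$ with $\nu-\sigma\perp m$.
\item For every $\nu_0\in K(\lambda)$, we have $\sup_{\nu\in K(\lambda)}d(\nu_0,\nu)=1-\|\sigma\|$.
\item $K(\lambda)$ is a singleton if and only if $\lambda=\mu^{(\omega)}|_M$ for some $\mu$ that is \fim\ over $M$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:hellinger}
Suppose $\lambda\in I(M)$ is ergodic and $m$ is any global measure in $x$. Then there are $N\supseteq M$, an ergodic extension $\lambda_N\in I(N)$ of $\lambda$, an $m$-conull Borel set $C\subseteq S_x(N)$, and a measure $\tau\ll m$ such that $\nu_C=\tau$ for all $\nu\in K(\lambda_N)$.
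\end{lemma}
\begin{proof}
Given $\lambda'\in I(N')$, let $g$ be the density of the absolutely continuous part of $\lambda'|_{x_0}$ with respect to $m|_{N'}$, and set $H(\lambda')=m(\sqrt g)$.\medskip

\noindent\emph{Claim.} Suppose $\lambda''$ extends $\lambda'$ to a larger model, and $g'$ is the corresponding density. Then $H(\lambda'')\le H(\lambda')$, and equality implies that $g'=g$ holds $m$-almost everywhere.

\noindent\emph{Proof.} The measure $(g'm)|_{N'}$ lies below $\lambda'|_{x_0}$ and is absolutely continuous with respect to $m|_{N'}$. So it lies below $(gm)|_{N'}$. Hence $g'=0$ almost everywhere on $\{g=0\}$, and $\int_{g>0}g'/\sqrt g\,dm\le m(\sqrt g)$. Now integrate the inequality $2\sqrt{g'}\le g'/\sqrt g+\sqrt g$ over $\{g>0\}$. It is strict wherever $g'\ne g$.\hfill$\square_{\text{claim}}$\medskip

Build a chain of ergodic measures $\lambda_k$ over small models, starting with $\lambda_0=\lambda$. Choose $\lambda_{k+1}$ so that $H(\lambda_{k+1})$ is within $2^{-k}$ of the infimum of $H$ over all ergodic extensions of $\lambda_k$ to small models. Let $\lambda_N\in I(N)$ be the union of the chain, which is ergodic, and let $g$ be its density. If $\lambda'\in I(N')$ is an ergodic extension of $\lambda_N$, then for all $k$,
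\[
H(\lambda_N)\ge H(\lambda')\ge H(\lambda_{k+1})-2^{-k}\ge H(\lambda_N)-2^{-k}.
\]
Set $\tau=gm$. By the claim, $\lambda'|_{x_0}\ge\tau|_{N'}$. This is a closed convex condition on $\lambda'$, so by Lemma \ref{lem:erg}$(b)$ it holds for every extension of $\lambda_N$ in $I(N')$. Since $N'$ is arbitrary, $\nu\ge\tau$ for all $\nu\in K(\lambda_N)$.

Choose an $m$-conull Borel set $C\subseteq S_x(N)$ that is null for the singular part of $\lambda_N|_{x_0}$. For $\nu\in K(\lambda_N)$, we have $\nu_C\ge\tau$ and $\nu(C)=\|\tau\|$. So $\nu_C=\tau$.
\end{proof}

\begin{lemma}\label{lem:descend}
If $\tau$ is \fim\ and $\tau\ll m$ for some $M$-invariant measure $m$, then $\tau$ is \fim\ over $M$.
\end{lemma}
\begin{proof}
Say $\tau$ is \fim\ over $N\supseteq M$, and set $G=\Aut(\cU/M)$. All measures $\gamma\tau$, for $\gamma\in G$, are absolutely continuous with respect to $m$. Such a family has a countable subfamily $(\gamma_k\tau)_{k<\omega}$ with the same common null sets \cite{HaSa}. Set $A=\bigcup_k\gamma_kN$.

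Fix a formula $f(x,y)$. Write $b\sim b'$ if $f(x,b)=f(x,b')$ holds $\gamma\tau$-almost everywhere for all $\gamma\in G$. This is a $G$-invariant equivalence relation. If $b\equiv_Ab'$, then $|f(x,b)-f(x,b')|$ vanishes on tuples from $A$. As $\gamma_k\tau$ is finitely approximated in $\gamma_kN$ (up to scaling), it follows that $b\sim b'$. So $\sim$ has boundedly many classes. Since types over a model are Lascar strong types, $b\equiv_Mb'$ implies $b\sim b'$. Thus $\tau$ is $M$-invariant, and so \fim\ over $M$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:ergodic}}}]
Parts $(a)$ and $(b)$. Since $\sigma$ is $M$-invariant, we may replace $m$ by $m+\sigma$. Let $N$, $\lambda_N$, $C$, and $\tau$ be as in Lemma \ref{lem:hellinger}. By Proposition \ref{prop:det} and Lemma \ref{lem:descend}, $\tau$ is \fim\ over $M$. If $f\ge0$ is a predicate over $M$ and $\nu\in K(\lambda)$, then for any $b$,
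\begin{align*}
\tau(f(x,b))-\nu(f(x,b))&\le\lambda\big({\textstyle\sup_y}(F^f_\tau(y)-\Av_nf)\big)\\
&\le\lambda_N\big({\textstyle\sup_y}|F^f_\tau(y)-\Av_n(\one_Cf)|\big).
\end{align*}
The last term tends to $0$ by Proposition \ref{prop:det}. So $\tau\le\sigma$. Now take $\nu\in K(\lambda_N)\subseteq K(\lambda)$. Since $\sigma\le m$ concentrates on $C$, we have $\sigma\le\nu_C=\tau$. Therefore $\sigma=\tau$, and $\nu-\sigma$ concentrates on the $m$-null complement of $C$.

Part $(c)$. Let $\mathcal H$ be the direct limit of the spaces $L^2(\rho)$, for global measures $\rho$ in $x$, along the isometries $u\mapsto u\sqrt{d\rho/d\rho'}$ for $\rho\ll\rho'$. The system is countably directed, so $\mathcal H$ is a Hilbert space. Its nonnegative elements form a closed convex cone, and each is the image $\sqrt\rho$ of $1\in L^2(\rho)$ for a unique $\rho$. The inner product $\langle\sqrt\rho,\sqrt{\rho'}\rangle$ is at least $\|\rho\wedge\rho'\|$, and is $0$ if $\rho\perp\rho'$.

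Let $\sqrt m$ be the element of least norm in the closed convex hull of $\{\sqrt{\nu-\sigma}:\nu\in K(\lambda)\}$. It is unique, so $m$ is $M$-invariant. With $\nu$ as in $(b)$, minimality gives $\|m\|\le\langle\sqrt m,\sqrt{\nu-\sigma}\rangle=0$. So the hull contains $0$, and hence $\inf_\nu\langle\sqrt{\nu_0-\sigma},\sqrt{\nu-\sigma}\rangle=0$. Thus $\inf_\nu\|\nu_0\wedge\nu\|=\|\sigma\|$.

Part $(d)$. If $K(\lambda)=\{\mu\}$, apply Proposition \ref{prop:det} with $B=S_x(M)$. Then $\mu$ is \fim\ over $M$, and $(\ast)$ says that $\lambda=\mu^{(\omega)}|_M$. The converse follows from \eqref{eq:local}.
\end{proof}

\begin{remark}\label{rem:example}
Parts $(a)$ and $(d)$ fail without ergodicity. Consider finite structures consisting of a linear order $Q$, a map $p\colon X\to Q$, a graph on $X$ whose edges lie inside fibers of $p$, and a relation $E\subseteq X\times Z$ such that no set $E(X,c)$ contains an edge. They form a uniformly locally finite Fra\"{\i}ss\'e class: amalgamate the orders, and add no new edges or instances of $E$. So the limit $M$ has quantifier elimination.

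Identify $Q(M)$ with $\mathbb{Q}\cap(0,1)$. For irrational $t\in(0,1)$, let $q_t(\xbar)$ be the type over $M$ of an infinite clique, with no $E$-relations to $M$, in a fiber over the cut $t$. Then $\lambda=\int_0^1q_t\,dt$ is indiscernible. In any global extension $\lambda'$, each fiber over $Q(\cU)$ is null, the measure of $p(x_i)<b$ is the standard part of $b$, and $\sum_i\lambda'(E(x_i,c))\le1$. So $K(\lambda)=\{\mu\}$ for a definable $\mu$ with $\mu(E(x,c))=0$ for all $c$. Under $\mu^{(n)}$, the points almost surely lie in distinct fibers, and so some $E(x,c)$ contains all of them. Thus $e(\mu,E)=1$, and $\mu$ is not \fim.
\end{remark}

\subsection{Invariant measures}

We now define Morley powers without any definability assumption.

\begin{definition}\label{def:power}
Suppose $\mu\in\kM_x(\cU)$ is $M$-invariant. A \textbf{Morley power of $\mu$ over $M$} is an ergodic $\lambda\in I(M)$ such that, for all $n\ge0$ and all predicates $f$ over $M$,
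\[
\text{if $\mu(f(x,b))\ge0$ for all $b$, then $\lambda(f(x_n,x_{<n}))\ge0$.}\tag{M}
\]
\end{definition}

The case $n=0$ says that $\lambda|_{x_0}=\mu|_M$. If $\mu$ is Borel-definable over $M$, then $\mu^{(\omega)}|_M$ is a Morley power, and if $\mu$ is definable then it is the only one. In general, the global extensions of any chosen Morley power serve as Keisler-Morley measures.

\begin{lemma}
Every $M$-invariant $\mu\in\kM_x(\cU)$ has a Morley power over $M$.
\end{lemma}
\begin{proof}
Iterating Lemma \ref{lem:basic}$(c)$ gives a measure satisfying (M). The condition is closed, convex, and inherited by subsequences. So it defines a nonempty compact convex set $P\subseteq I(M)$, and it suffices to show that $P$ is a face.

Suppose $\lambda\in P$, $\lambda_1\in I(M)$, and $\lambda_1\le2\lambda$. Fix $n$ and $f$ satisfying the hypothesis of (M). Approximate $d\lambda_1/d\lambda$ within $\e$ in $L^1(\lambda)$ by a predicate $u(x_{<k})\ge0$, with $k\ge n$. Then
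\[
\lambda_1(f(x_n,x_{<n}))=\lambda_1(f(x_k,x_{<n}))\ge\lambda\big(u(x_{<k})f(x_k,x_{<n})\big)-\e\|f\|_\infty\ge-\e\|f\|_\infty.
\]
So $\lambda_1\in P$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Suppose $\mu\in\kM_x(\cU)$ is $M$-invariant. There is a Borel set $B\subseteq S_x(M)$ such that the following hold for every Morley power $\lambda$ of $\mu$ over $M$.
\begin{enumerate}[$(a)$]
\item $\mu_B$ is \fim\ over $M$, and every \fim\ measure below $\mu$ is below $\mu_B$.
\item For every global extension $\lambda'$ of $\lambda$ and every formula $\varphi(x,b)$,
\[
\lim_{i\to\infty}\lambda'\big(\one_B(x_i)\varphi(x_i,b)\big)=\mu_B(\varphi(x,b)).
\]
\item There are a global indiscernible extension $\lambda'$ of $\lambda$ and a measure $\rho\perp\mu$ such that $\lambda'|_{x_i}=\mu_B+\rho$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part $(a)$ determines $B$ up to a null set, so we may fix $\lambda$. Let $\sigma=\inf K(\lambda)$.\medskip

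\noindent\emph{Claim.} Suppose $\tau$ is \fim\ over $M$ and $\tau|_M\le\mu|_M$. Then there is a Borel set $D\subseteq S_x(M)$ such that $\tau\le\mu_D\le\sigma$, and $\lambda$, $D$, $\mu_D$ satisfy the conditions of Lemma \ref{lem:LLN}.

\noindent\emph{Proof.} Write $\tau|_M=(h\mu)|_M$ with $h\colon S_x(M)\to[0,1]$ Borel. Since $h\mu$ is $M$-invariant, $\tau=h\mu$ by Proposition \ref{prop:stat}. Set $D=\{h>0\}$. Then $\tau\le\mu_D$, and $\mu_D=\one_Dh^{-1}\tau$ is \fim\ over $M$ by Corollary \ref{cor:density}.

We check $(\ast)$. Suppose $|f|\le1$, and choose a predicate $w(x)$ over $M$ with $\mu(|w-\one_D|)\le\e$. Then $|\mu(w(x)f(x,b))-F^f_{\mu_D}(b)|\le\e$ for all $b$. As $F^f_{\mu_D}$ is a predicate over $M$, (M) gives
\[
\big|\lambda\big(w(x_n)f(x_n,x_{<n})-F^f_{\mu_D}(x_{<n})\big)\big|\le\e.
\]
Letting $\e\to0$ proves $(\ast)$. By Lemma \ref{lem:LLN}, $\nu_D=\mu_D$ for all $\nu\in K(\lambda)$. So $\mu_D\le\sigma$.\hfill$\square_{\text{claim}}$\medskip

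By Theorem \ref{thm:ergodic}$(a)$, the claim applies to $\tau=\sigma$. It yields a set $B$ with $\sigma=\mu_B$, and $(b)$ follows from Lemma \ref{lem:LLN}. Any \fim\ measure $\tau\le\mu$ is \fim\ over $M$ by Lemma \ref{lem:descend}, so $\tau\le\sigma$ by the claim. This proves $(a)$. Part $(c)$ is Theorem \ref{thm:ergodic}$(b)$ with $m=\mu$.
\end{proof}

We call $\mu_B$ the \textbf{generically stable part} of $\mu$, and $\delta(\mu)=1-\mu(B)$ the \textbf{defect} of $\mu$. By $(a)$, neither depends on $M$.

\begin{corollary}
Suppose $\mu\in\kM_x(\cU)$ is $M$-invariant.
\begin{enumerate}[$(a)$]
\item $\mu$ is \fim\ if and only if, for some (equivalently, every) Morley power $\lambda$ over $M$, all global extensions $\lambda'$ of $\lambda$ satisfy $\lambda'|_{x_i}\to\mu$.
\item If $\mu|_M$ is a type, then $\delta(\mu)\in\{0,1\}$.
\item If $\mu$ and $\nu\in\kM_y(\cU)$ are definable, then $1-\delta(\mu\otimes\nu)=(1-\delta(\mu))(1-\delta(\nu))$.
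\end{enumerate}
\end{corollary}
\begin{proof}
Parts $(a)$ and $(b)$ are immediate. For $(c)$, let $\mu_B$ and $\nu_C$ be the generically stable parts. Then $\mu_B\otimes\nu_C$, which is the restriction of $\mu\otimes\nu$ to $\{x\in B,\ y\in C\}$, is \fim\ by Theorem \ref{thm:family}. Any \fim\ measure below $\mu\otimes\nu$ has \fim\ marginals below $\mu$ and $\nu$, and so concentrates on this set.
\end{proof}

\section{The defect and the order property}\label{sec:order}

When $T$ is discrete, call $(a_i)_{i<k}$ a \textbf{$\varphi$-ladder} if there are $(c_j)_{j<k}$ such that $\varphi(a_i,c_j)$ holds exactly when $i\le j$. Let $\ell^\varphi_n(x_{<n})$ be the greatest length of a subsequence of $x_{<n}$ that is a $\varphi$-ladder. This is a predicate, and $\mu^{(n)}(\ell^\varphi_n)$ is subadditive in $n$.

\begin{theorem}\label{thm:defect}
Suppose $\mu\in\kM_x(\cU)$ is Borel-definable over $M$. Let $\varphi(x,y)$ range over formulas (with values in $[0,1]$ if $T$ is continuous). Each of the following equals $\delta(\mu)$.
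\begin{enumerate}[$(a)$]
\item The supremum of $\limsup_i|\lambda(\varphi(x_i,b))-\mu(\varphi(x,b))|$ over all $\varphi$, all $b$, and all $\lambda\in\KM(\mu/M)$.
\item The supremum of $s-r$ over all $r,s$ for which there are $\varphi$, $\lambda\in\KM(\mu/M)$, and $(b_j)_{j<\omega}$ in $\cU^y$ such that $\lambda(\varphi(x_i,b_j))\le r$ for $i\le j$ and $\lambda(\varphi(x_i,b_j))\ge s$ for $i>j$.
\item $\sup_\varphi e(\mu,\varphi)$, provided $\mu$ is definable.
\item $\sup_\varphi\lim_n\frac1n\mu^{(n)}(\ell^\varphi_n)$, provided $T$ is discrete.
\end{enumerate}
\end{theorem}

Throughout the proof, let $\sigma=\mu_B$ be the generically stable part, $\delta=\delta(\mu)$, and $K=K(\mu^{(\omega)}|_M)$. The proof of Theorem \ref{thm:main} shows that Lemma \ref{lem:LLN}$(i)$ holds for $\mu^{(\omega)}|_M$, $B$, and $\sigma$.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:defect}}$(a)$ \textbf{and} $(c)$}]
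Both $\mu$ and all $\nu\in K$ lie above $\sigma$, so $d(\mu,\nu)\le\delta$. By Theorem \ref{thm:main}$(c)$, equality holds for some $\nu\in K$. Now apply Lemma \ref{lem:erg}$(a)$ and \eqref{eq:local}.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:defect}}$(b)$}]
Fix $\e>0$, and suppose $\varphi$, $\lambda$, and $(b_j)$ are as in $(b)$. By Lemma \ref{lem:LLN}$(i)$, there is $n$ such that, for all $b$, every $n$-term average of $(\lambda(\varphi(x_i,b)))_{i<\omega}$ lies between $\sigma(\varphi(x,b))-\e$ and $\sigma(\varphi(x,b))+\delta+\e$. Take $b=b_{n-1}$, and compare the first $n$ indices with the next $n$. This gives $s-r\le\delta+2\e$.

Conversely, by part $(a)$ and Lemma \ref{lem:erg}, there are $\varphi$, $b$, and an ergodic extension $\lambda^-\in I(Mb)$ of $\mu^{(\omega)}|_M$ such that $r=\lambda^-(\varphi(x_0,b))$ and $s=\mu(\varphi(x,b))$ satisfy $s-r>\delta-\e$. Set $\lambda^+=\mu^{(\omega)}|_{Mb}$. We view $\lambda^-$ and $\lambda^+$ as extreme points of $I_y(M)$.

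Order $J=\omega\times\omega$ lexicographically, and let $\Lambda=\mu^{(J)}|_M$. Its variables $x_{i,k}$ form rows $R_i=(x_{i,k})_{k<\omega}$ and columns $X_k=(x_{i,k})_{i<\omega}$. As a measure on the sequence of columns, $\Lambda$ is indiscernible, and it is ergodic by Lemmas \ref{lem:indep} and \ref{lem:erg}$(c)$. Let $P$ be the set of extensions of $\Lambda$ to variables $\ybar=(y_j)_{j<\omega}$ in which $(R_i,y_j)$ has law $\lambda^-$ for $i\le j$, and law $\lambda^+$ for $i>j$.

To see that $P$ is nonempty, fix $j$. Using indiscernibility, give the rows $R_0,\dots,R_j$ the joint law over $Mb$ whose finite increasing subtuples are distributed as under $\lambda^-$. Adjoin the other variables by Morley products with $\mu$. The result restricts to $\Lambda$ over $M$, and each later row has law $\lambda^+$. Replace $b$ by $y_j$, and glue these measures for all $j$.

The set $P$ is closed, and is preserved by passing to subsequences of columns. So it meets the set of measures whose columns are indiscernible over $\ybar$. The intersection is a face of the latter set, since it is defined by requiring certain marginals to be prescribed extreme points. By Lemma \ref{lem:freeze}, some $\pi\in P$ has $\ybar$-marginal a type, say $\tp((b_j)_{j<\omega}/M)$. Any global extension $\lambda$ of the law of $X_0$ over $M(b_j)_{j<\omega}$ lies in $\KM(\mu/M)$. Moreover, $\lambda(\varphi(x_i,b_j))$ equals $r$ for $i\le j$ and $s$ for $i>j$.
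\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:defect}}$(d)$}]
For the upper bound, fix $\varphi$ and $\e>0$, and let $f(x;y,y')$ be the symmetric difference of $\varphi(x,y)$ and $\varphi(x,y')$. By finite approximability and the pigeonhole principle, there is $k$ such that any $k$ parameters include two, $c$ and $c'$, with $\sigma(f(x;c,c'))\le\e$. Fix $m$, and cut $n$ into $m$ intervals of nearly equal length. By Lemma \ref{lem:LLN}$(i)$, with $\mu^{(n)}$-probability tending to $1$, each interval $I$ satisfies
\[
\frac1{|I|}\sum_{i\in I}\one_B(x_i)f(x_i;c,c')\le\sigma(f(x;c,c'))+\e\quad\text{for all }c,c'.
\]
Consider a $\varphi$-ladder in such a sample. Call $I$ \emph{heavy} if it contains more than $2\e|I|$ ladder points lying in $B$, and in that case let $c_I$ be the parameter attached to its last ladder point. If $I<I'$ are heavy, then $f(x;c_I,c_{I'})$ holds of every ladder point in $I'$, and so $\sigma(f(x;c_I,c_{I'}))>\e$. Thus there are fewer than $k$ heavy intervals. So the ladder has length at most $|\{i<n:x_i\notin B\}|+2\e n+k\lceil n/m\rceil$. Therefore $\lim_n\frac1n\mu^{(n)}(\ell^\varphi_n)\le\delta+2\e+k/m$. Let $m\to\infty$ and then $\e\to0$.

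For the lower bound, choose $\varphi$, $b$, and $\nu\in K$ with $\nu(\varphi(x,b))-\mu(\varphi(x,b))>\delta-\e$. Set $q=\tp(b/M)$. Choose a countable set $C$ of realizations of $q$ maximizing $\mu(\bigcup_{c\in C}\varphi(x,c))$. For every $c\models q$, this union contains $\varphi(x,c)$ up to a null set. Let $(d_t)_{t<\omega}$ be a Morley sequence over $MC$ in a global $M$-invariant extension of $q$, and let $N$ contain $MC(d_t)_{t<\omega}$.

For $c\in C$, the sequence $c,d_0,d_1,\dots$ is $M$-indiscernible. So the joint $\mu$-distribution of the events $\varphi(x,c),\varphi(x,d_0),\varphi(x,d_1),\dots$ is invariant under passing to subsequences. By the theorem of de Finetti and Ryll-Nardzewski \cite[Theorem 1.1]{Kal}, these events are conditionally independent, each with probability $h$, given the limiting frequency $h(x)$ of the $\varphi(x,d_t)$. We regard $h$ as a Borel function on $S_x(N)$. Set $G_0=\{h=0\}$ and $G_1=\{0<h<1\}$. Then $\mu(h=1)\le\mu(\varphi(x,b))$. Also, $\varphi(x,c)\cap G_0$ is null for every $c\in C$, and hence for every $c\models q$.\medskip

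\noindent\emph{Claim.} For $\mu^{(n)}|_N$-almost every $\tp(a_{<n}/N)$, the following hold.
\begin{enumerate}[$(i)$]
\item Every subset of $\{i:a_i\in G_1\}$ is cut out from this set by some $\varphi(x,d_t)$.
\item Suppose $j<n$, $W\subseteq\{0,\dots,j\}$, and some $c\models q$ satisfies $\varphi(a_i,c)$ for all $i\in W$. Then $c$ can be chosen so that also $\neg\varphi(a_i,c)$ holds for all $i>j$ with $a_i\in G_0$.
\end{enumerate}
\noindent\emph{Proof.} By Lemma \ref{lem:indep}, given the values $h(a_i)$, all the events $\varphi(a_i,d_t)$ are independent, with probabilities $h(a_i)$. This gives $(i)$.

For $(ii)$, fix $j$ and $W$, and let $D\subseteq S_{x_{\le j}}(N)$ be the closed set on which such a $c$ exists. Lift the restriction of $\mu^{(j+1)}|_N$ to $D$ to a measure in $x_{\le j}y$ under which $y$ is almost surely such a witness. Adjoin $x_{j+1},\dots,x_{n-1}$ by Morley products with $\mu$. The $x_{<n}$-marginal is the restriction of $\mu^{(n)}|_N$ to $D$. For $i>j$, the event that $x_i\in G_0$ and $\varphi(x_i,y)$ holds is null, as one sees by approximating $G_0$ in $\mu$-measure by formulas over $N$.\hfill$\square_{\text{claim}}$\medskip

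Choose a formula $\theta(x,e)$ over $N$ defining a set $\Theta$ with $\mu(\Theta\mathbin{\triangle}G_0)<\e$. Let $\psi(x;y,y',z)$ be the formula
\[
(\theta(x,z)\wedge\varphi(x,y))\vee(\neg\theta(x,z)\wedge\varphi(x,y')).
\]
Given $a_{<n}$ as in the claim, let $W\subseteq n$ be a largest set such that some $c\models q$ satisfies $\varphi(a_i,c)$ for all $i\in W$. Then $|W|$ is a Borel function of $\tp(a_{<n}/M)$. Since $\nu\in K$, its expectation is at least $n\nu(\varphi(x,b))$. Set
\[
S=\{i\in W:a_i\in G_0\cap\Theta\}\cup\{i<n:a_i\in G_1\setminus\Theta\}.
\]
For $j\in S$, take $c$ from $(ii)$ for $W\cap\{0,\dots,j\}$, and take $d_t$ from $(i)$ cutting out the indices $i\le j$. For $i\in S$, the formula $\psi(a_i;c,d_t,e)$ then holds exactly when $i\le j$. So $(a_i)_{i\in S}$ is a $\psi$-ladder. If $i\in W\setminus S$, then $h(a_i)=1$ or $a_i\in\Theta\mathbin{\triangle}G_0$. Hence, for all $n$,
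\[
\tfrac1n\mu^{(n)}(\ell^\psi_n)\ge\nu(\varphi(x,b))-\mu(\varphi(x,b))-\e>\delta-2\e.\qedhere
\]
\end{proof}

\begin{remark}
For a generically stable type, ladders in a Morley sequence have bounded length. This does not extend to \fim\ measures. For Lebesgue measure on $[0,1]$ in a real closed field, the ladders for $x<y$ are the increasing subsequences, and the longest has expected length of order $\sqrt n$.
\end{remark}

\begin{remark}
Suppose $T$ is discrete and $\mu$ is definable. In \cite[Proposition 3.18]{CGH2}, conditions $(1)$ and $(2)$ of the introduction are characterized by the vanishing, for every $\varphi$, of the limits of two sequences related by Jensen's inequality. By \cite[Fact 3.9, Corollaries 3.12 and 3.16]{CGH2}, their $n$th terms are
\[
e_n(\mu,\varphi)\qquad\text{and}\qquad\max_{\pm}\,\mu^{(n)}\big({\textstyle\sup_y}\pm(\Av_n\varphi-F^\varphi_\mu(y))\big).
\]
Proposition \ref{prop:var} shows that these have the same limit for each $\varphi$ separately, whether or not $\mu$ is \fim. So $\delta(\mu)$ also measures the failure of generic stability for $r_\mu$.
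\end{remark}

\end{document}
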